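\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[width=6.5in,height=8.8in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{Sharp thresholds for upper level sets of Lelong numbers on $\mathbb P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_\alpha(T)$ be the set where a positive closed $(1,1)$ current $T$ of mass one on $\mathbb P^2$ has Lelong number greater than $\alpha$. We prove that if $d\geq1$ and $\alpha\geq\frac2{d+3}$, then some curve of degree $d$ contains all of $V_\alpha(T)$ except at most one point. The threshold cannot be lowered and the exceptional point cannot be dropped. This answers a question of Ki\c{s}isel and Yaz{\i}c{\i} in a stronger form. For every smaller $\alpha$ we determine the optimal number of exceptional points up to an absolute additive constant.
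\end{abstract}
\maketitle

\section{Introduction}

Let $\omega$ be the Fubini--Study form on $\mathbb P^2$, normalized so that a line has area one. Throughout, $T$ denotes a positive closed current of bidimension $(1,1)$ on $\mathbb P^2$ with mass
$$\|T\|=\int_{\mathbb P^2}T\wedge\omega=1,$$
and $\nu(T,x)$ denotes its Lelong number at $x$ (see \cite{Dem3}). For $\alpha>0$ we consider the upper level sets
$$E_\alpha(T)=\{x\in\mathbb P^2:\nu(T,x)\geq\alpha\},\qquad V_\alpha(T)=\{x\in\mathbb P^2:\nu(T,x)>\alpha\}.$$
By the theorems of Siu \cite{Siu} and Chow, $E_\alpha(T)$ is a proper algebraic subset of $\mathbb P^2$. One may then ask how much of $V_\alpha(T)$ can be covered by a curve of given degree.

Coman \cite{Com} showed that, up to one point, $V_{1/2}(T)$ lies on a line and $V_{2/5}(T)$ lies on a conic. Ki\c{s}isel and Yaz{\i}c{\i} \cite{KY1} showed that $V_{1/3}(T)$ lies on a cubic up to two points. Recently they proved in \cite{KY3} that $V_{3/(d+5)}(T)$ lies on a curve of degree $d$ up to two points. They noted that $\frac3{d+5}$ can be replaced by $\frac2{d+3}$ if no curve of lower degree contains too many of the points, and asked whether this is always possible. Related results can be found in \cite{CT,Hef,KY2}. Our main theorem gives a positive answer, with one exceptional point instead of two.

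\begin{thm}\label{main}
Let $d\geq1$ and $\alpha\geq\frac2{d+3}$. Then $|V_\alpha(T)\setminus C|\leq1$ for some (possibly reducible) curve $C$ of degree $d$. If $d\geq3$ and $V_\alpha(T)$ is infinite, then $C$ can be taken of degree $d-1$.
\end{thm}

For $d=3$ this sharpens the main theorem of \cite{KY1}, and it settles the case of $11$ points left in the final remark of that paper. To describe what happens for other values of $\alpha$, put
$$N_d(\alpha)=\sup_{T}\ \min_{\deg C=d}|V_\alpha(T)\setminus C|.$$
Chudnovsky's inequality in the plane (\cite{Chu,Dem1,EV}; see \cite{HS} for all dimensions) amounts to $N_d(\alpha)=0$ for $\alpha\geq\frac2{d+2}$. Theorem \ref{main} and Example \ref{lines} give
$$N_d(\alpha)=1\ \text{ if }\ \tfrac2{d+3}\leq\alpha<\tfrac2{d+2},\qquad N_d(\alpha)\geq3\ \text{ if }\ \alpha<\tfrac2{d+3},\qquad N_d(\alpha)=\infty\ \text{ if }\ \alpha<\tfrac1{d+1}.$$
Our second theorem covers the remaining range $\frac1{d+1}\leq\alpha<\frac2{d+3}$. Set
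$$B(d,m)=\binom{m-2}2-\binom{d+2}2+1 .$$

\begin{thm}\label{range}
Let $d,m$ be integers with $d+4\leq m\leq2d+2$, and let $\frac2m\leq\alpha<\frac2{m-1}$.
\begin{itemize}
\item[(a)] We have $B(d,m)\leq N_d(\alpha)<B(d,m+1)$.
\item[(b)] There is an absolute constant $d_0$ such that, for $d\geq d_0$,
$$B(d,m)\leq N_d(\alpha)\leq B(d,m)+4 .$$
If in addition $m\geq d+5$ and $\frac2\alpha\leq m-\frac35$, then $N_d(\alpha)=B(d,m)$.
\end{itemize}
\end{thm}

Thus $N_d(\alpha)$ is finite exactly when $\alpha\geq\frac1{d+1}$, and $N_d(\alpha)-B(d,m)$ is bounded independently of $d$ and $\alpha$. By (a), $\frac2m$ is the optimal threshold for $B(d,m+1)-1$ exceptional points. For instance, the optimal thresholds for a cubic with at most $0,1,5,11$ exceptional points are $\frac25,\frac13,\frac27,\frac14$. By (b), for large $d$ the optimal threshold for $k$ exceptional points is $\frac2m$ whenever $B(d,m)+4\leq k<B(d,m+1)$.

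The proofs in \cite{Com,KY1,KY3} construct plurisubharmonic functions with prescribed poles. We use a vanishing theorem instead, as Esnault and Viehweg \cite{EV} did in their work on Chudnovsky's inequality (see also \cite[Section 10.1]{Laz}). The obstacle to this method is that the multiplier ideal may vanish along curves. We overcome it by replacing $T$ with a divisor of least degree, for which these curves account for at most half of the degree (Lemma \ref{key}). Theorem \ref{range}(b) also needs a stability result: a nearly extremal set consists, up to boundedly many points, of singular points of one reduced curve (Proposition \ref{stab}).

\section{Preliminaries}

A curve of degree $d$ is the zero divisor of a nonzero homogeneous polynomial of degree $d$. The curve of degree $0$ is empty. For $S\subset\mathbb P^2$ let
$$\sigma_d(S)=\min_{\deg C=d}|S\setminus C|.$$
Any $\binom{j+2}2-1$ points lie on a curve of degree $j$. Hence every curve $\Gamma$ of degree $e\leq d$ gives the bound
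\begin{equation}\label{count}
\sigma_d(S)\leq\max\Big\{0,\ |S\setminus\Gamma|-\binom{d-e+2}2+1\Big\}.
\end{equation}
We will combine it with the identity
\begin{equation}\label{shift}
\binom{m-e-2}2-\binom{d-e+2}2+1=B(d,m)-e(m-d-4).
\end{equation}
By the genus formula, a reduced curve $D$ of degree $n$ with $c$ irreducible components satisfies
\begin{equation}\label{genus}
|\Sing D|\leq\sum_{x\in D}\binom{\mult_xD}2\leq\binom{n-1}2+c-1\leq\binom n2 .
\end{equation}
A double point of $D$ means a point of multiplicity exactly $2$.

The next two examples give all the lower bounds stated in the introduction. Arrangements of lines were used for this purpose in \cite{Com,KY1,KY3}.

\begin{ex}\label{lines}
Let $s\geq2$, take $d+s$ lines $L_j$ with no three concurrent, and let $S$ be the set of their intersection points. The current $T=\frac1{d+s}\sum[L_j]$ has Lelong number $\frac2{d+s}$ on $S$. We claim that $\sigma_d(S)\geq\binom s2$. This is clear for $d=0$. If a curve of degree $d$ contains some $L_j$, we remove this line and use induction on $d$. Otherwise the curve misses at least $s-1$ of the $d+s-1$ points of $S$ on each line, so it misses at least $(d+s)(s-1)/2\geq\binom s2$ points.

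The case $s=2$ shows that the exceptional point in Theorem \ref{main} is needed. The case $s=3$ shows that the threshold is optimal. Finally, if $T=\frac1{d+1}[C]$ with $C$ irreducible of degree $d+1$, then $\sigma_d(V_\alpha(T))=\infty$ for $\alpha<\frac1{d+1}$.
\end{ex}

\begin{ex}\label{nodal}
Let $m\geq d+4$ and $n=m-1$. Project the rational normal curve in $\mathbb P^n$ from a general linear space $\Lambda$ of dimension $n-3$. The image is an irreducible plane curve $C$ of degree $n$ with a set $S$ of $\binom{n-1}2$ nodes. The nodes correspond to the points where $\Lambda$ meets the secant variety, which is irreducible. By the uniform position theorem \cite[Chapter III, \S1]{ACGH}, the monodromy on $S$ as $\Lambda$ varies is the full symmetric group. (This is classical; see \cite{Har}.)

Since $2|S|>nd$, B\'ezout's theorem shows that no curve of degree $d$ contains $S$. So some $\binom{d+2}2$ nodes lie on no such curve, and by monodromy the same is true of any $\binom{d+2}2$ nodes. Therefore $\sigma_d(S)=B(d,m)$. Taking $T=\frac1n[C]$, we obtain
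$$N_d(\alpha)\geq B(d,m)\qquad\text{for }\alpha<\tfrac2{m-1}.$$
\end{ex}

Let $R$ be a positive closed $(1,1)$ current on $\mathbb P^2$. Write locally $R=dd^c\varphi$, with the normalization $dd^c\log|f|=[f=0]$. The multiplier ideal $\mathcal J(R)$ is the nonzero coherent sheaf of holomorphic germs $f$ such that $|f|^2e^{-2\varphi}$ is locally integrable. Since $\varphi(z)\leq\nu(R,x)\log\|z-x\|+O(1)$ near $x$, we have
\begin{equation}\label{order}
\operatorname{ord}_xf>\nu(R,x)-2\qquad\text{for all }f\in\mathcal J(R)_x .
\end{equation}
We need the following case of Nadel's vanishing theorem.

\begin{thm}[\cite{Nad}; see also Chapter 5 of \cite{Dem3}]\label{nadel}
If $l$ is an integer and $\|R\|<l+3$, then $H^i(\mathbb P^2,\mathcal O(l)\otimes\mathcal J(R))=0$ for all $i\geq1$.
\end{thm}

\section{Proof of the Main Results}

By a divisor we mean a finite sum $\Delta=\sum a_iC_i$ of distinct irreducible curves with real coefficients $a_i\geq0$. Degree and multiplicity are extended linearly, so that $\|[\Delta]\|=\deg\Delta$ and $\nu([\Delta],x)=\mult_x\Delta$. We call $\Delta$ \emph{admissible} for a set $S$ if $\mult_x\Delta\geq2$ for all $x\in S$.

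The first lemma reduces both theorems to statements about finite sets and divisors. Part (b) is a standard approximation argument in the style of \cite{Dem2}.

\begin{lem}\label{reduce}
{\rm(a)} If $\sigma_d(S)\leq k$ for every finite subset $S$ of $V\subset\mathbb P^2$, then $\sigma_d(V)\leq k$.

{\rm(b)} Every finite set $S\subset V_\alpha(T)$ has an admissible divisor of degree less than $2/\alpha$.
\end{lem}

\begin{proof}
(a) The space of forms of degree $d$ has finite dimension. So we can choose successively, for $j=1,\dots,k+1$, a finite subset $S_j$ of $W_j=V\setminus(S_1\cup\dots\cup S_{j-1})$ such that every curve of degree $d$ containing $S_j$ contains $W_j$. Let $C$ be a curve of degree $d$ which misses at most $k$ points of $S=\bigcup S_j$. The sets $S_j$ are disjoint, so $C$ contains one of them, and hence contains $V\setminus S$. Thus $|V\setminus C|\leq k$.

(b) Choose $\alpha'>\alpha$ with $\nu(T,x)\geq\alpha'$ on $S$, and let $q$ be a large integer. By Theorem \ref{nadel}, $H^i(\mathbb P^2,\mathcal O(q-i)\otimes\mathcal J(qT))=0$ for $i=1,2$. By Castelnuovo--Mumford regularity \cite[Section 1.8]{Laz}, the sheaf $\mathcal O(q)\otimes\mathcal J(qT)$ is globally generated. A nonzero section defines a curve $C$ of degree $q$, and $\mult_xC>q\alpha'-2$ on $S$ by \eqref{order}. The divisor $\frac2{q\alpha'-2}\,C$ is admissible, and its degree tends to $2/\alpha'<2/\alpha$.
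\end{proof}

\begin{lem}\label{key}
Suppose that a finite set $S$ has an admissible divisor of degree less than $t$. Then there are a curve $\Gamma$ of degree $e$, with $0\leq e<t/2$, and a divisor $\Delta$ admissible for $S\setminus\Gamma$, such that $\deg\Delta<t-e$ and all coefficients of $\Delta$ are less than $1$. Moreover, for every integer $m\geq\max\{t,3\}$,
$$|S\setminus\Gamma|\leq\binom{m-e-1}2 .$$
\end{lem}

\begin{proof}
Consider the admissible divisors for $S$ supported on the components of the given one. By compactness, one of them, say $\Delta_0=\sum a_iC_i$, has least degree $w<t$. Let
$$\Gamma=\sum_{a_i>1}C_i,\qquad e=\deg\Gamma,\qquad \Delta_\varepsilon=(1+\varepsilon)\Delta_0-2\varepsilon\Gamma .$$
For small $\varepsilon>0$ we have $\Delta_\varepsilon\geq\Gamma$. We claim that $\Delta_\varepsilon$ is admissible for $S$. Let $x\in S$. If $\mult_x\Gamma\geq2$, then $\mult_x\Delta_\varepsilon\geq2$ because $\Delta_\varepsilon\geq\Gamma$. If $\mult_x\Gamma\leq1$, then $\mult_x\Delta_\varepsilon\geq2(1+\varepsilon)-2\varepsilon=2$. This proves the claim. By minimality, $(1+\varepsilon)w-2\varepsilon e\geq w$, so $e\leq w/2<t/2$.

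The divisor $\Delta'=\sum_{a_i\leq1}a_iC_i$ is admissible for $S\setminus\Gamma$ and has degree at most $w-e$. Choose distinct lines $L_x\ni x$, for $x\in S\setminus\Gamma$, different from the $C_i$. For small $\delta>0$ the divisor
$$\Delta=(1-\delta)\Delta'+2\delta\sum_{x\in S\setminus\Gamma}L_x$$
has the required properties.

Since the coefficients of $\Delta$ are less than $1$, the ideal $\mathcal J=\mathcal J([\Delta])$ is trivial away from the singular points of the support of $\Delta$. So $\mathcal O/\mathcal J$ has finite support, and this support contains $S\setminus\Gamma$ by \eqref{order}. Put $l=m-e-3\geq-1$. By Theorem \ref{nadel}, the map
$$H^0(\mathbb P^2,\mathcal O(l))\longrightarrow H^0(\mathbb P^2,\mathcal O(l)\otimes\mathcal O/\mathcal J)$$
is onto. Hence $|S\setminus\Gamma|\leq\binom{l+2}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\alpha=\frac2{d+3}$. Let $S\subset V_\alpha(T)$ be finite. By Lemma \ref{reduce}(b), we can apply Lemma \ref{key} with $t=m=d+3$. We get a curve $\Gamma$ of degree $e<\frac{d+3}2\leq d+1$ with $|S\setminus\Gamma|\leq\binom{d-e+2}2$. So $\sigma_d(S)\leq1$ by \eqref{count}, and Lemma \ref{reduce}(a) gives the first assertion. The same argument with $t=m=d+2$ recovers the fact that $N_d(\frac2{d+2})=0$.

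Now let $d\geq3$ and let $V_\alpha(T)$ be infinite. By Siu's theorems \cite{Siu}, $E_\alpha(T)$ contains an irreducible curve $C_0$, of degree $f$ say, and $(d+3)T=2[C_0]+R$, where $R$ is positive and closed of mass $r=d+3-2f$. Here $r\geq1$, since otherwise $V_\alpha(T)=\Sing C_0$ is finite. On $V_\alpha(T)\setminus C_0$ we have $\nu(R,x)>2$.

\textbf{Case 1.} $r\leq2$. Lelong numbers are bounded by the mass, so $V_\alpha(T)\subset C_0$. Also $f\leq\frac{d+2}2<d$.

\textbf{Case 2.} $r\geq3$ and $f\geq2$. The set $V_{2/r}(R/r)$ lies on a curve of degree $r-2$. Adding $C_0$, we get a curve of degree $d+1-f\leq d-1$ containing $V_\alpha(T)$.

\textbf{Case 3.} $f=1$. Then $r=d+1$. By the first assertion, $V_{2/r}(R/r)$ lies on a curve of degree $d-2$ up to one point. We add the line $C_0$ to this curve.
\end{proof}

For Theorem \ref{range} we study the sets for which the bound in Lemma \ref{key} is nearly attained. As in \cite{KY3}, we combine B\'ezout's theorem with the genus formula, but we do so for all components at once. Given a finite set $S$ and a divisor $\Delta=\sum a_iC_i$ with all $a_i>0$, write
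$$w=\deg\Delta,\quad e_i=\deg C_i,\quad \mu_{ix}=\mult_xC_i,\quad M_i=\sum_{x\in S}\mu_{ix},\quad \nu_x=\mult_x\Delta .$$
By B\'ezout's theorem and \eqref{genus},
$$\beta_{ik}:=e_ie_k-\sum_{x\in S}\mu_{ix}\mu_{kx}\geq0\quad(i\neq k),\qquad \beta_{ii}:=e_i^2-\sum_{x\in S}\mu_{ix}(\mu_{ix}-1)\geq3e_i-2 .$$
Setting $\beta_i=\sum_ka_k\beta_{ik}$, we obtain
\begin{equation}\label{one}
e_iw=\sum_{x\in S}\mu_{ix}(\nu_x-a_i)+\beta_i,\qquad \beta_i\geq a_i(3e_i-2).
\end{equation}
Multiplying by $a_i$ and summing over $i$ gives
\begin{equation}\label{all}
w^2=\sum_{x\in S}\nu_x^2-\sum_ia_i^2M_i+\sum_ia_i\beta_i .
\end{equation}

\begin{lem}\label{equal}
Let $m\geq6$ and $|S|=\binom{m-1}2$. Suppose that $S$ has an admissible divisor of degree less than $m$ with all coefficients less than $1$. Then there is a curve $\Gamma$ of degree $e$, with $1\leq e<m/2$, such that $|S\setminus\Gamma|\leq\binom{m-e-1}2$.
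\end{lem}

\begin{proof}
Consider the integers $u_i=(m-3)e_i-M_i$. By \eqref{one}, $e_im>(2-a_i)M_i+a_i(3e_i-2)$. Therefore
$$(2-a_i)u_i>(1-a_i)(m-6)e_i-2a_i\geq-2a_i ,$$
which gives $u_i>-2$, that is, $u_i\geq-1$. On the other hand,
$$\sum_ia_iu_i=(m-3)w-\sum_{x\in S}\nu_x<m(m-3)-(m-1)(m-2)=-2 .$$
So the coefficients $a_i$ with $u_i=-1$ have sum greater than $2$. As $\sum a_ie_i<m$, some component $\Gamma=C_i$ with $u_i=-1$ has degree $e<m/2$. Using $\mu-1\leq\binom\mu2$ and \eqref{genus}, we get
$$|S\cap\Gamma|\geq M_i-\binom{e-1}2=(m-3)e+1-\binom{e-1}2=\binom{m-1}2-\binom{m-e-1}2 .$$
This is the required bound.
\end{proof}

From now on, all constants implied by $O(\cdot)$ are absolute.

\begin{pro}\label{stab}
The following holds for all sufficiently large integers $m$. Suppose that a finite set $S$ with $|S|\geq\binom{m-2}2$ has an admissible divisor $\Delta$ of degree $w<m$ with all coefficients less than $1$. Then there is a reduced curve $D$ satisfying one of the following:
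\begin{itemize}
\item[(i)] $\deg D=m-1$, $|S\setminus\Sing D|\leq4$ and $|S\setminus D|\leq1$. Moreover, $S\subset\Sing D$ if $w<m-\frac35$.
\item[(ii)] $\deg D=m-2$, $|S\setminus\Sing D|=O(1)$ and $|S\setminus D|\leq4$.
\end{itemize}
\end{pro}

\begin{proof}
\textbf{Step 1.} \emph{$\Delta$ is close to a reduced curve.} Since $\sum_x\nu_x=\sum_ia_iM_i$ and $\nu_x\geq2$ on $S$, \eqref{all} gives
\begin{equation}\label{defect}
\sum_{x\in S}\nu_x(\nu_x-2)+\sum_ia_i(1-a_i)M_i+\sum_ia_i\beta_i\leq w^2-2|S|<5m .
\end{equation}
The left side is nonnegative, so $w>m-3$. By \eqref{one},
$$e_iw\leq2M_i+\sum_{x\in S}\mu_{ix}(\nu_x-2)+\beta_i .$$
We multiply by $a_i(1-a_i)$, sum over $i$ and use \eqref{defect}. This gives $w\sum a_i(1-a_i)e_i\leq10m$, so $\sum\min\{a_i,1-a_i\}e_i=O(1)$. Put
$$G=\sum_{a_i>1/2}C_i,\qquad R_0=\sum_{a_i\leq1/2}a_iC_i .$$
Then $g:=\deg G=m+O(1)$ and $\deg R_0=O(1)$. At each point $x\in S\setminus\Sing G$ the multiplicity $\rho_x$ of $R_0$ is at least $1$. Applying \eqref{all} to $R_0$ and the set $S\setminus\Sing G$, we find $(\deg R_0)^2\geq\sum\rho_x(\rho_x-\frac12)$. Hence $|S\setminus\Sing G|=O(1)$.

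\smallskip
\textbf{Step 2.} \emph{Construction of $D$.} By Step 1, $S$ contains at least $\binom g2-O(m)$ singular points of $G$. By \eqref{genus}, only $O(m)$ of them have multiplicity $3$ or more. For $C_i\subset G$, let $A_i$ be the sum of $\mu_{ix}$ over the points $x\in S$ which are double points of $G$. Then
$$A_i\leq(e_i-1)(e_i-2)+e_i(g-e_i)\leq e_ig,\qquad \sum_{C_i\subset G}A_i\geq g^2-O(m).$$
So the numbers $e_ig-A_i$ are nonnegative and have sum $O(m)$. Call $C_i\subset G$ \emph{thin} if $A_i<\frac9{10}e_ig$, and \emph{thick} otherwise. The total degree of the thin components is then at most an absolute constant $c_1\geq1$. Let $K=30c_1+2$.

Starting from $G$, we repeat the following operation as long as possible: delete a thin component $C_i$ on which fewer than $Ke_i$ points of $S$ are double points of the current curve. A point which ceases to be singular in such a step is either a double point of the current curve lying on $C_i$, or a singular point of $C_i$. So this happens to at most $Ke_i+e_i^2$ points of $S$. We end with a reduced curve $D$, of degree $n\leq g$, such that $|S\setminus\Sing D|=O(1)$. By \eqref{genus}, $\binom n2\geq\binom{m-2}2-O(1)$. As $m$ is large, $n\geq m-2$.

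\smallskip
\textbf{Step 3.} \emph{A lower bound for $w$.} Let $F$ be any line or conic. Write
$$\Delta=\sum_{C_i\subset D}a_iC_i+R_F+R,$$
where $R_F$ collects the remaining components that lie in $F$. Thus $R$ has no component in common with $D$ or $F$. Let $f=\deg R_F$ and $r=\deg R$. We claim that
\begin{equation}\label{gain}
w\geq n+f+\tfrac25r .
\end{equation}

Let $Y$ be the set of points of $S$ which are double points of $D$ and lie outside the support of $R_F$. For $C_i\subset D$ put $A_i'=\sum_{x\in Y}\mu_{ix}$. The curve $G-D$ has degree at most $c_1$ and the support of $R_F$ has degree at most $2$. So B\'ezout's theorem gives, for large $m$,
$$A_i'\geq A_i-(c_1+2)e_i\geq\tfrac89e_in\quad\text{if $C_i$ is thick},\qquad A_i'\geq(K-2)e_i\quad\text{if $C_i$ is thin}.$$
For $x\in Y$ we have
$$\mult_xR\geq2-\sum_{C_i\subset D}a_i\mu_{ix}=\sum_{C_i\subset D}(1-a_i)\mu_{ix}.$$
Intersecting $R$ with $D$, we obtain
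$$rn\geq2\sum_{x\in Y}\mult_xR\geq2\sum_{C_i\subset D}(1-a_i)A_i'\geq\tfrac{16}9\,n\sum_{C_i\text{ thick}}(1-a_i)e_i .$$
Intersecting $R$ with a thin component $C_i$ of $D$, we obtain $re_i\geq(1-a_i)A_i'$, so $1-a_i\leq r/(30c_1)$. Altogether,
$$n+f+r-w=\sum_{C_i\subset D}(1-a_i)e_i\leq\Big(\frac9{16}+\frac1{30}\Big)r\leq\frac35r,$$
which is \eqref{gain}.

\smallskip
\textbf{Step 4.} \emph{Conclusion.} By \eqref{gain}, $n<m$. So $n=m-j$ with $j\in\{1,2\}$. Suppose that $\mult_xD\leq2-j$ at five points of $S$, and let $F$ be a conic through them. At these points $\mult_x(R_F+R)\geq j$, so $\mult_xR\geq j-f$. B\'ezout's theorem gives $2r\geq5(j-f)$, and then \eqref{gain} gives $w\geq n+j=m$, a contradiction. This proves (ii) if $j=2$, and it proves $|S\setminus\Sing D|\leq4$ if $j=1$.

Let $j=1$. If two points of $S$ lie outside $D$, let $F$ be the line through them. Then $r\geq2(2-f)$, and \eqref{gain} gives $w\geq n+\frac85>m$, which is impossible. Finally, if some point of $S$ is not in $\Sing D$, then $f+r\geq1$, and \eqref{gain} gives $w\geq m-\frac35$. This proves (i).
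\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The lower bound is Example \ref{nodal}. By Lemma \ref{reduce}(a), it remains to bound $\sigma_d(S)$ for finite sets $S\subset V_\alpha(T)$. Apply Lemmas \ref{reduce}(b) and \ref{key} with $t=2/\alpha\leq m$, and let $\Gamma$, $e$, $\Delta$ be as in Lemma \ref{key}. Note that $e<m/2$ implies $e\leq d$.

(a) We have $|S\setminus\Gamma|\leq\binom{m-e-1}2$. If $e=0$ and equality holds, we replace $\Gamma$ by the curve of Lemma \ref{equal}; here $m\geq6$ because $d+4\leq m\leq2d+2$. So we may assume that $e\geq1$ or that the inequality is strict. By \eqref{shift} with $m+1$ in place of $m$,
$$\binom{m-e-1}2-\binom{d-e+2}2+1=B(d,m+1)-e(m-d-3).$$
Since $m-d-3\geq1$, in both cases \eqref{count} gives $\sigma_d(S)<B(d,m+1)$.

(b) Put $s=m-d-4$. By \eqref{count} and \eqref{shift}, we have $\sigma_d(S)\leq B(d,m)+y$, where $y\geq0$, as soon as some curve $\Gamma'$ of degree $E\leq d$ satisfies
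\begin{equation}\label{goal}
|S\setminus\Gamma'|\leq\binom{m-E-2}2+Es+y .
\end{equation}
We must achieve $y=4$ in general, and $y=0$ when $s\geq1$ and $t\leq m-\frac35$.

Let $S'=S\setminus\Gamma$ and $m'=m-e>m/2$. If $|S'|\leq\binom{m'-2}2$, we take $\Gamma'=\Gamma$ and $y=0$. Otherwise, since $d$ is large, Proposition \ref{stab} applies to $S'$, $\Delta$ and $m'$. Let $D$ be the resulting curve and let $Z=S'\setminus\Sing D$. We will take $\Gamma'=\Gamma+D-D'$, where $D'$ is a union of $c$ components of $D$. Then
$$S\setminus\Gamma'\subset\Sing D'\cup(Z\setminus\Gamma').$$
The degree of $D'$ is $m-E-1$ under alternative (i) of the proposition, and $m-E-2$ under alternative (ii). So \eqref{genus} gives
\begin{equation}\label{left}
|S\setminus\Gamma'|\leq\binom{m-E-2}2+|Z\setminus\Gamma'|+
\begin{cases}c-1&\text{under (i),}\\ 0&\text{under (ii).}\end{cases}
\end{equation}
Under (ii), $D$ has at least $\binom{\deg D}2-O(1)$ singular points, so by \eqref{genus} it has at least $\deg D-O(1)$ components. In that case all its components have degree $O(1)$, and all but $O(1)$ of them are lines.

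\smallskip
\textbf{Case 1.} $s\geq1$. Form $\Gamma'$ by adding components of $D$ to $\Gamma$ as long as the degree can be kept at most $d$. Since $e+\deg D\geq m-2>d$, the curve $D'$ is not empty, and each of its components has degree at least $d+1-E$.

Under (i), this gives $c(d+1-E)\leq m-E-1$, that is,
$$(c-1)(d+1-E)\leq m-d-2\leq d .$$
If $E=0$, then $c=1$. If $1\leq E\leq d$, then $E(d+1-E)\geq d$, so $c-1\leq E$. Thus $c-1\leq Es$, and \eqref{left} gives \eqref{goal} with $y=|Z|\leq4$. If $t\leq m-\frac35$, then $\deg\Delta<m'-\frac35$, so $Z$ is empty and $y=0$.

Under (ii), we get $E\geq d-O(1)$. Hence $|Z|\leq Es$ for large $d$, and \eqref{goal} holds with $y=0$.

\smallskip
\textbf{Case 2.} $s=0$. Suppose that (i) holds. The condition $E\leq d$ now means $\deg D'\geq3$. If $D$ has a component of degree at least $3$, let $D'$ be this component. Then $c=1$, and \eqref{goal} holds with $y=4$. Otherwise $D$ has at least $(m'-1)/2$ components, and each point of $Z$ lies on at most one of them. Let $D'$ consist of three components which do not meet $Z$. Then $Z\setminus\Gamma'=S'\setminus D$ has at most one point, and \eqref{goal} holds with $y=3$.

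If (ii) holds, let $D'$ consist of two lines of $D$ which do not meet $Z$. Then $E=d$, and $Z\setminus\Gamma'=S'\setminus D$ has at most four points. So \eqref{goal} holds with $y=4$.
\end{proof}

\begin{rem}
We have not computed $d_0$, and we do not know whether the constant $4$ in Theorem \ref{range}(b) is best possible. It cannot be replaced by a number less than $2$. To see this, add two general points $p_1,p_2\in C$ to the set $S$ of Example \ref{nodal}. Still no $\binom{d+2}2$ of the points lie on a curve of degree $d$, so the new set has $\sigma_d=B(d,m)+2$. Since
$$(2n-2)^2-2(n-1)^2-4\binom{n-1}2=2(n-1)>0,$$
a dimension count gives, for large $q$, a curve $P$ of degree $q(2n-2)-1$ with multiplicity at least $q(n-1)$ at $p_1,p_2$ and at least $2q$ on $S$. The curve $P+q(n-3)C$ has degree $q(n-2)m-1$ and multiplicity at least $2q(n-2)$ at all of the points. Hence $N_d(\frac2m)\geq B(d,m)+2$.
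\end{rem}

\begin{rem}
The Waldschmidt constant $\widehat\alpha(S)$ of a finite set $S\subset\mathbb P^2$ is half the infimum of the degrees of its admissible divisors. Chudnovsky's inequality says that $S$ lies on a curve of degree $d$ if $\widehat\alpha(S)<\frac{d+2}2$. Theorem \ref{main} says that all but one of its points do if $\widehat\alpha(S)<\frac{d+3}2$. The sets with $\widehat\alpha(S)<\frac52$, which correspond to $d=2$, were classified in \cite{FGH}.
\end{rem}

\begin{rem}
For $d=1$, Theorem \ref{main} holds for currents of bidimension $(1,1)$ on any $\mathbb P^n$ \cite{Com}. For general $d$ it fails already on $\mathbb P^3$. Let $X\subset\mathbb P^3$ be a very general quartic surface, so that $\operatorname{Pic}X$ is generated by the hyperplane class $H$. By \cite{Che}, the system $|kH|$ contains an irreducible nodal rational curve $C$, and $C$ has $2k^2+1$ nodes. Let $k\geq8$ and $d=4k-2$. The current $\frac1{4k}[C]$ has mass one and Lelong number $\frac2{d+2}$ at the nodes. Given a curve of degree at most $d$ in $\mathbb P^3$, its components on $X$ form a member of $|jH|$ with $j<k$, which contains at most $2jk$ nodes. Its other components meet $X$ in at most $4(d-4j)$ points. So the curve misses at least $(2k-16)(k-j)+9\geq2k-7$ nodes.
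\end{rem}

\end{document}
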